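\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{construction}{Construction}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}

\title{Dynamic matching with abandonment\\ under general stationary arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when an online policy can earn a constant fraction of the omniscient reward in a dynamic matching market with non-Poisson arrivals. Each type of agent arrives according to an arbitrary stationary point process, possibly in batches, and the streams of different types are independent. Agents abandon without warning after a random patience time $L$ with tail $\bar F$. We prove that a constant competitive ratio is achievable in all such markets if and only if $\E[1/\bar F(L/K)]<\infty$ for some $K$. The criterion holds for exponential, phase-type, Weibull and lognormal patience, and fails for every regularly varying tail. The constant does not depend on the number of types, the rewards or the arrival laws. When the streams have a dependency graph of maximum degree $\Delta\ge1$, the optimal ratio for exponential patience is of order $1/\Delta$. Our approach replaces presence intervals by randomly drawn windows that agents are likely to survive, and compares the two by means of a random dyadic grid.
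\end{abstract}

\section{Introduction}

This paper compares online and omniscient matching in markets with general arrival processes and general patience times. Agents of finitely many types arrive, wait and abandon, and a planner collects a type-dependent reward for every pair that it matches. The omniscient benchmark knows all arrival and abandonment times in advance.

The conventional assumption is that arrivals are Poisson and patience times are exponential. In that setting Arnosti \emph{et al.}~\cite{ANNS} recently proved that the optimal competitive ratio is exactly $1/2$. They close their paper by asking for an extension to more general arrival processes and sojourn-time distributions. Such arrivals are common: goods are delivered in shipments, and demand comes in bursts.

A market with two types shows what changes. Let type-1 agents arrive in batches of size $N$ every $\log N$ time units, with unit-mean exponential patience. Let type-2 agents arrive as a Poisson process of rate $N/\log N$. A unit reward is earned when a type-2 agent is matched with an earlier type-1 agent. Both types bring $N$ agents per period on average, and at any time some type-1 agent is present with probability at least $1-1/e$. A linear program based on arrival rates and presence probabilities, as used for Poisson markets, therefore allows order $N$ matches per period.

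The true number is much smaller. On average, $N\log\log N/\log N$ type-2 agents arrive within $\log\log N$ time units of a batch, and only $N/\log N$ members of the batch stay longer. Even the omniscient planner thus makes $o(N)$ matches per period. The value of a waiting agent also depends on its age, despite its memoryless patience, since the last survivors of a batch are scarce. With several classes of demand, the planner must decide how much of a batch to reserve for each time scale.

We show that these reservations cost only a constant factor exactly when the patience time $L$, with tail $\bar F(t)=\PP(L\ge t)$, satisfies
\begin{equation}\label{eq:crit}
\E\bigl[1/\bar F(L/K)\bigr]<\infty\qquad\text{for some }K\ge2.
\end{equation}
Under \eqref{eq:crit}, one constant serves all markets with independent stationary streams. No renewal, mixing or second-moment condition is needed. If \eqref{eq:crit} fails, the competitive ratio is zero. We also show that stationarity cannot be dropped, and we find the order of the loss caused by dependence between streams. This answers the question in~\cite{ANNS} as far as the existence of a constant ratio is concerned. Our constant is small, and we do not determine the best one.

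The model is due to Collina \emph{et al.}~\cite{Collina} and Aouad \& Sar{\i}ta\c{c}~\cite{AS}. Kessel \emph{et al.}~\cite{Kessel} obtained the tight ratio $1/2$ for a single waiting type. Bipartite markets were studied further by Patel \& Wajc~\cite{PW} and AmaniHamedani \emph{et al.}~\cite{AAPS}. Li \emph{et al.}~\cite{Li} allow non-exponential patience. For Poisson arrivals they obtain the ratio $0.192$, provided that the variance of each patience time is at most its squared mean. Our results show that this moment condition is not sufficient for general streams.

A second line of work keeps the supply fixed in advance. Hajiaghayi \emph{et al.}~\cite{HKS}, Alijani \emph{et al.}~\cite{Alijani} and Giambartolomei \emph{et al.}~\cite{GMS} study prophet inequalities with random horizons and i.i.d.\ offers, where the horizon law also decides whether a constant is possible. Aouad \& Ma~\cite{AM} treat non-Poisson demand for resources that do not perish. To our knowledge, no constant ratio was known for the dynamic market under general stationary arrivals, even with exponential patience.

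The proof has two parts. First, each waiting agent draws at most one time window in which it is offered, independently of the demand. We show that these windows retain a constant fraction of the matching power of the presence intervals, against any independent stationary demand. Second, we allocate the windows greedily for each pair of types. Conflicts are resolved by capping conditional probabilities, as in contention resolution schemes~\cite{CVZ}. All these probabilities are conditional on the stream of a single type, which makes the policy online and preserves independence.

Section~\ref{sec:model} describes the model, and Section~\ref{sec:prelim} introduces the patience index and the windows. Section~\ref{sec:main} states, discusses and proves the main results. Section~\ref{sec:outlook} lists the questions that remain, and Appendix~\ref{app:ex} verifies the examples.

\section{Model description}\label{sec:model}

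There is a finite set $\cT$ of types. Type-$i$ agents arrive at the points of a point process $\omega_i$ on $\mathbb{R}$ with finite intensity $\lambda_i$, called the \emph{stream} of type $i$. The streams are jointly stationary. Simultaneous arrivals are allowed and are put in a fixed order.

An agent $v$ of type $i$ has an arrival time $t_v$ and a patience time $L_v$ with law $F_i$ on $(0,\infty)$. The patience times are independent of each other and of the streams. The agent is \emph{present} during $[t_v,t_v+L_v]$. Two agents can be matched while both are present, and each agent is matched at most once. If the earlier agent has type $i$ and the later one has type $j$, the match is said to use the \emph{arc} $e=(i,j)$ and earns $r_e=r_{ij}\ge0$. The case $i=j$ is allowed.

The market opens empty at time $0$. An \emph{online policy} knows the rewards and all the laws, and may randomize. It sees arrivals when they occur, and learns of the abandonment of $v$ only after time $t_v+L_v$. Its reward rate is
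\[
\ALG\coloneqq\liminf_{T\to\infty}\frac1T\,\E[\text{reward earned in }[0,T)].
\]
For a set $E$ of arcs, let $\OPT_T(E)$ be the expected maximum reward of a matching of the agents arriving in $[0,T)$ that uses only arcs in $E$. This quantity is superadditive in $T$ and grows at most linearly. Hence
\[
\OPT(E)\coloneqq\lim_{T\to\infty}\OPT_T(E)/T
\]
exists. It is subadditive in $E$. The omniscient reward rate is $\OPT\coloneqq\OPT(\cT\times\cT)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Patience index}

Throughout, $L$ has law $F$ and $\bar F(t)\coloneqq\PP(L\ge t)$.

\begin{definition}[Patience index]
For $K>1$, let $M_F(K)\coloneqq\E[1/\bar F(L/K)]$. The patience index of $F$ is
\[
\kappa(F)\coloneqq\inf_{K\ge2}K\,M_F(K)\in[2,\infty].
\]
\end{definition}

Thus $\kappa(F)$ is finite if and only if \eqref{eq:crit} holds. The index does not depend on the unit of time.

\begin{example}\label{ex:index}
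\textup{(a)} If $\bar F(s+t)\le\bar F(s)\bar F(t)$ for all $s,t\ge0$ \textup{(}new better than used\textup{)}, then $\kappa(F)\le4$. This includes exponential and deterministic patience, and all laws with increasing hazard rate.
\textup{(b)} The index is finite for all gamma, phase-type, Weibull and lognormal laws.
\textup{(c)} The index is infinite whenever $\bar F$ is regularly varying at infinity.
\end{example}

\subsection{Dependence between streams}

\begin{definition}[Dependency graph]
A graph $H$ on $\cT$ is a dependency graph if the streams of any set of pairwise non-adjacent types are mutually independent. Its maximum degree is denoted by $\Delta$.
\end{definition}

Independent streams correspond to $\Delta=0$. Most of the work concerns sets of arcs of the following kind.

\begin{definition}[Separated arcs]
A set $E$ of arcs is separated if $E\subseteq\cT_1\times\cT_2$ for disjoint sets $\cT_1,\cT_2$, and if for each type its own stream and the streams of its neighbors in $E$ are mutually independent. Agents with a type in $\cT_1$ are called sellers, and those with a type in $\cT_2$ buyers.
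\end{definition}

\subsection{Offers}

Fix $F$ and $K\ge2$ with $M\coloneqq M_F(K)<\infty$. Put $s_0=0$ and, as long as $\PP(L>s_n)>0$, define
\[
s_{n+1}\coloneqq\sup\bigl\{t\colon\bar F(t)\ge\tfrac12\PP(L>s_n)\bigr\}.
\]
Then $s_n<s_{n+1}<\infty$ and
\begin{equation}\label{eq:half}
\PP(L>s_{n+1})\le\tfrac12\PP(L>s_n)\le\bar F(s_{n+1}).
\end{equation}
The intervals $(s_n,s_{n+1}]$ cover every $t>0$ with $\bar F(t)>0$. By \eqref{eq:half}, for such $t$,
\begin{equation}\label{eq:geom}
\sum_{n\colon s_n<t}\frac1{\PP(L>s_n)}\le\frac2{\bar F(t)}.
\end{equation}

\begin{construction}[Offers]\label{con:offers}
On arrival, an agent $v$ independently draws a ticket $(n,\ell)$ from the measure
\[
\frac{\one\{s_n<\ell/K\}}{2M\,\PP(L>s_n)}\,F(\mathrm d\ell).
\]
By \eqref{eq:geom} this measure has mass at most $1$. With the remaining probability the agent draws no ticket. If it holds the ticket $(n,\ell)$ and $L_v>s_n$, it makes an offer with label $\ell_v\coloneqq\ell$ and window
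\[
J_v\coloneqq\bigl(t_v+s_n,\ t_v+\min\{s_{n+1},\ell/K\}\bigr].
\]
Otherwise it makes no offer, and $J_v\coloneqq\emptyset$.
\end{construction}

\begin{lemma}\label{lem:offer}
\textup{(i)} Given its ticket and the fact that it makes an offer, an agent is present throughout its window with probability at least $1/2$.

\textup{(ii)} For every $s>0$,
\[
\PP(t_v+s\in J_v,\ \ell_v\in\mathrm d\ell)=\frac1{2M}\one\{s\le\ell/K\}F(\mathrm d\ell).
\]
\end{lemma}

\begin{proof}
Part (i) is the second inequality in \eqref{eq:half}. In part (ii), both sides vanish if $\bar F(s)=0$. Otherwise only the index $n$ with $s_n<s\le s_{n+1}$ contributes. The probability $\PP(L>s_n)$ of reaching the window cancels the denominator in the ticket law.
\end{proof}

For a finite family $\cA$ of bounded intervals and a locally finite multiset $D\subset\mathbb R$, let $\nu(\cA,D)$ be the largest number of intervals that can be assigned distinct points of $D$ lying in them.

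\section{Main results}\label{sec:main}

We begin with the guarantee for online policies.

\begin{theorem}[Online guarantee]\label{th:main}
Suppose that the streams have a dependency graph of maximum degree $\Delta$, and that $\kappa\coloneqq\max_i\kappa(F_i)<\infty$. Then some online policy satisfies
\[
\ALG\ge\frac{\OPT}{2400\,(2\Delta+1)\,\kappa}.
\]
\end{theorem}

The next result shows that the condition on the patience times is necessary.

\begin{theorem}[Loss due to patience]\label{th:patience}
For every law $F$, every $K>1$ and every $\epsilon>0$, there is a market with independent stationary streams, all patience laws equal to $F$, and $\OPT>0$, in which every online policy satisfies
\[
\ALG\le\Bigl(\frac1K+\frac1{M_F(K)}+\epsilon\Bigr)\OPT.
\]
\end{theorem}

Let $c(F)$ be the infimum of the best achievable ratio $\ALG/\OPT$, taken over all markets with independent stationary streams, all patience laws equal to $F$, and $\OPT>0$.

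\begin{corollary}[Characterization]\label{cor:char}
For every law $F$,
\[
\frac1{2400\,\kappa(F)}\le c(F)\le\frac2{\sqrt{\kappa(F)}}.
\]
In particular, $c(F)>0$ if and only if \eqref{eq:crit} holds.
\end{corollary}

The dependence on $\Delta$ in Theorem~\ref{th:main} has the right order.

\begin{theorem}[Loss due to dependence]\label{th:dep}
For every $\Delta\ge1$ and $\epsilon>0$, there is a market with $\Delta+1$ types, jointly stationary streams, exponential patience and $\OPT>0$, in which every online policy satisfies $\ALG\le(1/\Delta+\epsilon)\OPT$. The same bound holds for a market with independent, non-stationary streams.
\end{theorem}

Theorem~\ref{th:main} rests on two propositions. The first compares presence intervals with windows. It is the step that exploits the stationarity of the demand.

\begin{proposition}[Windows versus presence intervals]\label{prop:compare}
Consider finitely many agents with given arrival times and patience law $F$. Let $\cI$ be the family of their presence intervals, and $\cJ$ the family of their windows from Construction~\ref{con:offers}. Let $D$ be a stationary point process of finite intensity, independent of the patience times and tickets. Then
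\[
\E\,\nu(\cI,D)\le24\,KM\;\E\,\nu(\cJ,D).
\]
\end{proposition}

The second turns this comparison into a policy.

\begin{proposition}[Separated arcs]\label{prop:sep}
If $E$ is separated and $\kappa<\infty$, then some online policy satisfies $\ALG\ge\OPT(E)/(598\,\kappa)$.
\end{proposition}

\subsection{Discussion}

Theorem~\ref{th:main} covers renewal streams, batches with heavy-tailed sizes of finite mean, independent Cox processes, and periodic streams with independent random phases. The types may have different patience laws on unrelated time scales. By Example~\ref{ex:index}, a single absolute constant applies to all markets with independent stationary streams and new-better-than-used patience. The proof of Proposition~\ref{prop:sep} does not use the patience of the buyers. It therefore also covers the stationary prophet inequality of~\cite{Kessel,PW}, where buyers must be served on arrival.

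The criterion \eqref{eq:crit} has a direct interpretation. An omniscient planner can use an agent with patience $L$ at any age up to $L$. An online planner can imitate this at age $L/K$, which loses a factor $K$ in exposure to demand. To have one agent present at that age, it must set aside $1/\bar F(L/K)$ agents. The average number of agents set aside per agent imitated is $M_F(K)$.

The criterion is not a moment condition. It holds for lognormal laws with arbitrarily large coefficient of variation. It fails for the Pareto tail $\bar F(t)=t^{-3}$, $t\ge1$, whose variance is one third of its squared mean. For this law the guarantee of~\cite{Li} applies under Poisson arrivals, whereas $c(F)=0$.

Our policy uses conditional probabilities that are determined by the arrival laws. We make no claim about the cost of computing them.

\subsection{Proof of Proposition~\ref{prop:compare}}

We approximate $\nu$ by a sum over the points of $D$, whose expectation can be computed by stationarity.

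Take a random dyadic grid, a device familiar from harmonic analysis~\cite{NTV}. It consists of nested partitions of $\mathbb R$ into half-open cells of length $2^k$, $k\in\mathbb Z$, and has a translation-invariant law. It is obtained by choosing consistent uniform offsets in the circles $\mathbb R/2^k\mathbb Z$, independently of everything else. For $u\in D$ and $\ell>0$, let $Q_u(\ell)$ be the cell that contains $u$ and has length in $(\ell/2,\ell]$. Put
\[
g_u(\ell)\coloneqq1/D(Q_u(\ell)),
\]
where $D(Q)$ is the number of points in $Q$.

For a family $\cA$ of intervals $A_v$ with labels $\ell_v$, and a function $g\ge0$, define
\begin{align*}
\Phi(\cA)&\coloneqq\sum_{u\in D}\min\Bigl\{1,\sum_vg_u(\ell_v)\one\{u\in A_v\}\Bigr\},\\
\Psi(\cA,g)&\coloneqq\int_{\mathbb R}\min\Bigl\{1,\sum_vg(\ell_v)\one\{t\in A_v\}\Bigr\}\,\mathrm dt.
\end{align*}
We apply these to the windows $\cJ$ with their labels, and to the families $\cI^+$ and $\cI^-$ of intervals
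\[
I_v^+\coloneqq[t_v-L_v,\ t_v+2L_v],\qquad I_v^-\coloneqq(t_v,\ t_v+L_v/K],
\]
both labeled by $L_v$.

\begin{lemma}\label{lem:proxy}
For every realization, $\nu(\cI,D)\le2\Phi(\cI^+)$ and $\Phi(\cJ)\le2\nu(\cJ,D)$.
\end{lemma}

\begin{proof}
Take a maximum matching for $\cI$, of size $m$. For each matched agent $v$, let $Q_v$ be the cell with length in $(L_v/2,L_v]$ that contains its partner. Then $Q_v\subseteq I_v^+$, and $g_u(L_v)=1/D(Q_v)$ for all points $u\in Q_v$. Define
\[
\rho(u)\coloneqq\sum_{v\text{ matched}}\frac{\one\{u\in Q_v\}}{D(Q_v)},
\]
so that $\sum_{u\in D}\rho(u)=m$.

Two cells are either nested or disjoint. Since the partners are distinct, at most $D(Q_v)$ matched agents $w$ have $Q_w\subseteq Q_v$. Therefore
\[
\sum_{u\in D}\rho(u)^2=\sum_{v,w}\frac{D(Q_v\cap Q_w)}{D(Q_v)D(Q_w)}
\le2\sum_v\frac{\#\{w\colon Q_w\subseteq Q_v\}}{D(Q_v)}\le2m.
\]
As $\min\{1,\rho\}\ge\rho-\rho^2/4$, we obtain $\Phi(\cI^+)\ge m/2$.

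For the second claim, note that $J_v$ has length at most $\ell_v/2$. It thus meets at most two cells with length in $(\ell_v/2,\ell_v]$, and $\sum_{u\in D\cap J_v}g_u(\ell_v)\le2$. Consequently,
\[
z_{vu}\coloneqq\frac{g_u(\ell_v)\one\{u\in J_v\}}{2\max\bigl\{1,\sum_wg_u(\ell_w)\one\{u\in J_w\}\bigr\}}
\]
is a fractional matching of value $\Phi(\cJ)/2$. The bipartite matching polytope is integral, which gives the claim.
\end{proof}

\begin{lemma}\label{lem:shrink}
For every measurable $g\ge0$,
\[
\Psi(\cI^+,g)\le3K\,\Psi(\cI^-,g)\qquad\text{and}\qquad\E\Psi(\cI^-,g)\le2M\,\E\Psi(\cJ,g).
\]
\end{lemma}

\begin{proof}
Order the agents by non-increasing patience. Write
\[
Y_v^\pm(t)\coloneqq\sum_{w\text{ before }v}g(L_w)\one\{t\in I_w^\pm\},\qquad
\delta_v(y)\coloneqq\min\{1,y+g(L_v)\}-\min\{1,y\}.
\]
The function $\delta_v$ is non-increasing. By telescoping,
\[
\Psi(\cI^\pm,g)=\sum_v\int_{I_v^\pm}\delta_v(Y_v^\pm(t))\,\mathrm dt.
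\]
Let $\phi_v$ be the increasing affine map that sends the endpoints of $I_v^-$ to those of $I_v^+$. It has slope $3K$, and for $t\in I_v^-$,
\[
-L_v\le\phi_v(t)-t\le(2-1/K)L_v.
\]
Hence, if $L_w\ge L_v$ and $t\in I_v^-\cap I_w^-$, then $\phi_v(t)\in I_w^+$. This shows that $Y_v^+(\phi_v(t))\ge Y_v^-(t)$ on $I_v^-$. A change of variables in each integral proves the first inequality.

For the second, fix $t$ and put $X_v\coloneqq g(L_v)\one\{t\in I_v^-\}$. By Lemma~\ref{lem:offer}(ii), the independent variables $g(\ell_v)\one\{t\in J_v\}$ have the same laws as $B_vX_v$. Here the $B_v$ are Bernoulli variables with mean $1/(2M)$, independent of each other and of the $X_v$. Moreover,
\[
\min\Bigl\{1,\sum_vB_vX_v\Bigr\}\ge\frac{\sum_vB_vX_v}{\max\{1,\sum_vX_v\}}.
\]
The right-hand side has expectation $\E\min\{1,\sum_vX_v\}/(2M)$. Now integrate over $t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
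The points $u\in D$ with the marks $g_u$ form a stationary marked point process, of intensity $\lambda_D$ say. By Campbell's formula~\cite{DVJ}, there is a law $\mathsf Q$ on the marks such that
\[
\E\sum_{u\in D}h(u,g_u)=\lambda_D\iint h(t,g)\,\mathrm dt\,\mathsf Q(\mathrm dg)
\]
for all measurable $h\ge0$. The families $\cI^+$ and $\cJ$ are independent of this process. So for either family $\cA$,
\[
\E\Phi(\cA)=\lambda_D\int\E\Psi(\cA,g)\,\mathsf Q(\mathrm dg).
\]
Lemmas~\ref{lem:proxy} and~\ref{lem:shrink} now give
\[
\E\nu(\cI,D)\le2\,\E\Phi(\cI^+)\le12KM\,\E\Phi(\cJ)\le24KM\,\E\nu(\cJ,D).\qedhere
\]
\end{proof}

\subsection{Proofs of Proposition~\ref{prop:sep} and Theorem~\ref{th:main}}

Let $E\subseteq\cT_1\times\cT_2$ be separated, with $\OPT(E)>0$. For each seller type $i$, choose $K_i\ge2$ with $K_iM_{F_i}(K_i)\le\kappa'\coloneqq1.001\,\kappa$. The sellers make offers according to Construction~\ref{con:offers}.

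We first define the policy on the whole time axis. Fix a large $\Lambda$. For each seller type, divide time into blocks of length $\Lambda$, with an independent uniform phase. An offer is \emph{retained} if its window lies in the block in which the seller arrived. A window ends at age at most $\ell_v$, and the label has a fixed law. Hence the probability that a given seller makes an offer that is not retained is at most some $\eta(\Lambda)$, with $\eta(\Lambda)\to0$ as $\Lambda\to\infty$.

Let $\xi_i$ consist of $\omega_i$, the blocks of type $i$, the tickets of type $i$, and the indicators of which tickets lead to an offer. Order the retained offers of each type by the starting times of their windows, breaking ties by order of arrival.

\begin{construction}[Requests]\label{con:req}
Every retained offer and every buyer starts with load $0$. Process the arcs of $E$ in a fixed order of non-increasing reward. For the arc $e=(i,j)$, proceed as follows.
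\begin{enumerate}
\item A retained type-$i$ offer is \emph{open} for $e$ if its load is below $2/5$. A type-$j$ buyer is \emph{open} for $e$ if its load is below $1/10$.
\item Go through the open buyers in order of arrival. Each \emph{claims} the first open offer whose window contains its arrival time and which has not yet been claimed along $e$, if there is one.
\item For each retained type-$i$ offer $v$, put
\[
p_e(v)\coloneqq\PP(v\text{ is claimed along }e\mid\xi_i),\qquad
x_e(v)\coloneqq\min\{p_e(v),\ \tfrac25-\mathrm{load}(v)\}.
\]
A claim on $v$ becomes a \emph{request} with probability $x_e(v)/p_e(v)$, using an independent coin. Add $x_e(v)$ to the load of $v$.
\item For each type-$j$ buyer $u$, put
\[
y_e(u)\coloneqq\PP(u\text{ makes a request along }e\mid\omega_j).
\]
Add $y_e(u)$ to the load of $u$.
\end{enumerate}
\end{construction}

The policy considers only the first request of each buyer, in the order of the arcs. It makes the corresponding match on the buyer's arrival if the seller is present and unmatched.

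Step 2 involves finitely many agents in each block, so the construction is well defined. It commutes with time shifts. By induction over the arcs, the load of a type-$i$ offer is a function of $\xi_i$, and the load of a type-$j$ buyer is a function of $\omega_j$. Let $R$ be the expected reward of all requests per unit time, where a request along $e$ counts for $r_e$.

\begin{lemma}\label{lem:alg}
The policy can be run online after a finite initial period, and it satisfies $\ALG\ge R/4$.
\end{lemma}

\begin{proof}
Whether an offer $v$ is claimed along $e$ is unaffected by the offers after $v$. Since $\omega_j$ is independent of $\xi_i$, induction over the arcs shows that $p_e(v)$ is a function of the block and of the offers up to $v$ in that block. These are known once the window of $v$ has begun.

Similarly, the claim of a buyer $u$ is unaffected by later buyers. So $y_e(u)$ is a function of the open type-$j$ buyers up to $u$ in the preceding $\Lambda$ time units. By induction, it depends on $\omega_j$ only through the preceding $|E|\Lambda$ time units. A policy that starts observing at time $0$ can therefore compute all requests from time $(|E|+1)\Lambda$ onwards. It makes no matches before then.

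Consider a request of $u$ on $v$ along $e=(i,j)$. Condition on $\xi_i$, $\omega_j$ and the coins of $e$, which together determine that the request is made. It results in a match if the following three events occur.
\begin{enumerate}
\item[(a)] The offer $v$ receives no request along another arc $e'=(i,j')$. As $\omega_{j'}$ is independent of $(\xi_i,\omega_j)$, such a request has conditional probability $x_{e'}(v)$. These probabilities sum to at most $2/5$.
\item[(b)] The buyer $u$ makes no request along an earlier arc $e'=(i',j)$. As $\xi_{i'}$ is independent of $(\xi_i,\omega_j)$, such a request has conditional probability $y_{e'}(u)$. These probabilities sum to less than $1/10$, because $u$ is open for $e$.
\item[(c)] The seller is present throughout its window. By Lemma~\ref{lem:offer}(i), this has conditional probability at least $1/2$, even given all the requests.
\end{enumerate}
The conditional probability of a match is thus at least $(1-\frac25-\frac1{10})\cdot\frac12=\frac14$.
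\end{proof}

\begin{lemma}\label{lem:opt}
With $r^*\coloneqq\max_er_e$ and $\lambda\coloneqq\sum_i\lambda_i$,
\[
\OPT(E)\le(10+144\kappa')R+24\kappa'r^*\lambda\,\eta(\Lambda).
\]
\end{lemma}

\begin{proof}
Take an optimal matching of the agents arriving in $[0,T)$ that uses arcs in $E$. We split its matches according to whether the buyer is open for the arc used.

\textbf{Part 1:} \emph{Buyers that are not open.}
Suppose that $u$ is matched along $e$ and is not open for $e$. It has then collected a load of at least $1/10$ on arcs with reward at least $r_e$. Hence $r_e\le10\sum_{e'}r_{e'}y_{e'}(u)$. Summed over all buyers arriving in $[0,T)$, the right-hand side has expectation $10RT$.

\textbf{Part 2:} \emph{Open buyers.}
Fix a seller type $i$ and a level $\theta\in(0,r^*]$. Let $E_\theta$ be the set of arcs $(i,j)\in E$ with $r_{ij}\ge\theta$. Let $D$ be the point process of buyers that are open for some arc in $E_\theta$. It is a stationary function of the streams of the neighbors of $i$. It is therefore independent of the stream, patience times and tickets of type $i$.

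Let $\cI$ and $\cJ$ be the presence intervals and windows of the type-$i$ agents arriving in $[0,T)$. At most $\nu(\cI,D)$ matches in this part use arcs in $E_\theta$. Let $\cJ'$ consist of the retained type-$i$ offers in the blocks that meet $[0,T)$. Applying Proposition~\ref{prop:compare} conditionally on $\omega_i$ gives
\begin{equation}\label{eq:retain}
\E\nu(\cI,D)\le24\kappa'\,\E\nu(\cJ,D)\le24\kappa'\bigl(\E\nu(\cJ',D)+\lambda_iT\eta(\Lambda)\bigr).
\end{equation}

We bound $\nu(\cJ',D)$ by exhibiting a vertex cover. The arcs in $E_\theta$ are processed before all other arcs out of $i$. Call an offer \emph{full} if $\sum_{e\in E_\theta}x_e(v)=2/5$. The cover consists of
\begin{itemize}
\item the full offers in $\cJ'$,
\item the offers in $\cJ'$ that are claimed along an arc in $E_\theta$, and
\item the buyers that make these claims.
\end{itemize}
Indeed, suppose that $u$ is open for $e\in E_\theta$ and arrives in the window of an offer $v$ that is not full. Then $v$ is open for $e$. By Step 2, either $u$ makes a claim along $e$, or $v$ has already been claimed along $e$.

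Condition on $\xi_i$, and charge each claiming buyer to the offer that it claims. If $v$ is not full, then $p_e(v)=x_e(v)$ for all $e\in E_\theta$. Its expected contribution to the cover is then at most $2\sum_{e\in E_\theta}x_e(v)$. If $v$ is full, then $p_e(v)$ and $x_e(v)$ differ for at most one arc, so $\sum_{e\in E_\theta}p_e(v)\le\frac25+1$. Its expected contribution is then at most
\[
1+\tfrac75=6\sum_{e\in E_\theta}x_e(v).
\]
Hence $\E\nu(\cJ',D)$ is at most six times the expected number of requests along $E_\theta$ in $[-\Lambda,T+\Lambda]$.

Substitute this into \eqref{eq:retain}, integrate over $\theta\in(0,r^*]$ and sum over $i$. The matches in Part 2 have expected reward at most
\[
144\kappa'R\,(T+2\Lambda)+24\kappa'r^*\lambda T\eta(\Lambda).
\]
Adding Part 1, dividing by $T$ and letting $T\to\infty$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sep}]
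Choose $\Lambda$ so large that the last term in Lemma~\ref{lem:opt} is at most $0.001\,\OPT(E)$. Since $\kappa'\ge2$, Lemmas~\ref{lem:alg} and~\ref{lem:opt} give
\[
0.999\,\OPT(E)\le149\kappa'R\le596\kappa'\ALG.
\]
As $596\cdot1.001/0.999<598$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $E_0$ be the set of arcs between distinct types that are not adjacent in $H$, and let $E_1$ consist of all other arcs.

Assign each type to $\cT_1$ or $\cT_2$ by a fair coin. Every arc of $E_0$ lies in $\cT_1\times\cT_2$ with probability $1/4$. So for some assignment, $E_0'\coloneqq E_0\cap(\cT_1\times\cT_2)$ satisfies $\OPT(E_0')\ge\OPT(E_0)/4$.

Say that two arcs of $E_0'$ conflict if they share a type and their other endpoints are adjacent in $H$. Each arc conflicts with at most $2\Delta$ others. Greedy coloring splits $E_0'$ into at most $2\Delta+1$ classes without conflicts. Each class is separated, so Proposition~\ref{prop:sep} applies to it.

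Each arc of $E_1$ shares a type with at most $4\Delta$ other arcs of $E_1$. So $E_1$ splits into at most $4\Delta+1$ classes, each consisting of arcs with no common types. For such a class and each of its arcs $(i,j)$, match every arriving type-$j$ agent to a present, unmatched type-$i$ agent whenever there is one. This produces a maximal matching for each arc, and hence earns at least half of the omniscient reward of the class.

Let $\ALG$ be the reward rate of the best of all these policies. By subadditivity,
\[
\OPT\le\bigl(4(2\Delta+1)\cdot598\kappa+2(4\Delta+1)\bigr)\ALG\le2400\,(2\Delta+1)\,\kappa\,\ALG.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorem~\ref{th:patience}, Corollary~\ref{cor:char} and Theorem~\ref{th:dep}}

Both constructions use rewards that grow as fast as the survival probability decays. This martingale device is classical in prophet inequalities for dependent variables~\cite{HK} and random horizons~\cite{HKS}. We use it in the following form.

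\begin{lemma}\label{lem:wait}
Fix an online policy and an agent $v$ with patience law $F$. Let $\sigma$ be the age of $v$ when it is matched, with $\sigma=\infty$ if it is never matched. Conditionally on the streams, $\E[\one\{\sigma<\infty\}/\bar F(\sigma)]\le1$.
\end{lemma}

\begin{proof}
Let $\sigma^\circ$ be the age at which $v$ is matched if $L_v$ is replaced by $\infty$ and all other randomness is kept. Then $\sigma^\circ$ is independent of $L_v$. The two runs agree up to and including age $L_v$. So $\sigma=\sigma^\circ$ if $\sigma^\circ\le L_v$, and $\sigma=\infty$ otherwise. The expectation therefore equals $\PP(\sigma^\circ<\infty,\ \bar F(\sigma^\circ)>0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:patience}]
Choose $0<b_1<\dots<b_n<b_{n+1}=\infty$ such that each $q_l\coloneqq\PP(b_l\le L<b_{l+1})$ is positive, and put
\[
M'\coloneqq\sum_{l=1}^n\frac{q_l}{\bar F(b_l/K)}.
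\]
The function $t\mapsto1/\bar F(t/K)$ is non-decreasing and left-continuous. By monotone convergence, $1/M'$ can thus be made arbitrarily close to $1/M_F(K)$.

Type-$0$ agents arrive in batches of size $N$ every $b_n$ time units, with a uniform phase. For $l=1,\dots,n$, type-$l$ agents arrive as an independent Poisson process of rate $Nq_l/b_l$. Set $r_{0l}\coloneqq1/\bar F(b_l/K)$, and let all other rewards be zero.

An omniscient planner can match the members of a batch whose patience lies in $[b_l,b_{l+1})$ with the type-$l$ agents that arrive within $b_l$ time units after that batch. The two counts are binomial and Poisson, both with mean $Nq_l$. This earns $(1-o(1))NM'$ per batch as $N\to\infty$.

Now consider an online policy. Call a match along $(0,l)$ \emph{early} if the type-$0$ agent then has age less than $b_l/K$. The type-$l$ agent in an early match arrived within $b_l/K$ time units after a batch. There are on average at most $Nq_l/K$ such agents per batch, so early matches earn at most $NM'/K$ per batch.

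Any other match, made at age $\sigma$, earns at most $1/\bar F(\sigma)$. By Lemma~\ref{lem:wait}, these matches earn at most $N$ per batch in expectation. Hence
\[
\frac{\ALG}{\OPT}\le(1+o(1))\Bigl(\frac1K+\frac1{M'}\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:char}]
The lower bound is Theorem~\ref{th:main} with $\Delta=0$. The upper bound is trivial if $\kappa(F)<4$. If $4\le\kappa(F)<\infty$, take $K=\sqrt{\kappa(F)}$ in Theorem~\ref{th:patience}, and note that $M_F(K)\ge\kappa(F)/K=K$. If $\kappa(F)=\infty$, then $M_F(K)=\infty$ for all $K\ge2$, and we let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dep}]
Take types $0,\dots,\Delta$ with unit-mean exponential patience, and fix $s>0$. Divide time into periods of length $(\Delta+1)s$, with a uniform phase. In each period, one type-$l$ agent arrives at offset $ls$. Set $r_{0l}\coloneqq e^{ls}$ for $l\ge1$, and let all other rewards be zero.

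A type-$0$ agent that is matched along $(0,l)$ has age $\sigma\ge ls$, so the reward is at most $1/\bar F(\sigma)$. By Lemma~\ref{lem:wait}, an online policy earns at most $1$ per period in expectation.

An omniscient planner matches each type-$0$ agent with the last agent of its period that arrives while it is present. Per period, this earns at least
\[
\sum_{l=1}^\Delta e^{ls}\,\PP\bigl(ls\le L<(l+1)s\bigr)=\Delta(1-e^{-s}).
\]
Taking $s$ large proves the first claim. If the phase is fixed instead of uniform, the streams are deterministic and hence independent, and the same computation applies.
\end{proof}

\section{Outlook}\label{sec:outlook}

Two quantitative questions remain.

The first concerns the best constant. For exponential patience, Theorem~\ref{th:main} gives $c(F)\ge1/9600$, while the Poisson example of~\cite{Kessel} gives $c(F)\le1/2$. We have not tried to optimize the lower bound. We know of no market with independent stationary streams and exponential patience whose ratio is below $1/2$, so Poisson arrivals may be the worst case.

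The second concerns laws with a large index. Corollary~\ref{cor:char} places $c(F)$ between the orders $1/\kappa(F)$ and $1/\sqrt{\kappa(F)}$. Our policy uses one value of $K$ for all time scales of a type, and never reuses a seller whose window has passed. A sharp order would probably require relaxing both restrictions.

\appendix

\section{Verification of Example~\ref{ex:index}}\label{app:ex}

(a) The assumption gives $\bar F(t/2)\ge\bar F(t)^{1/2}$. For every law, $\PP(\bar F(L)\le x)\le x$. Hence
\[
M_F(2)\le\E\bigl[\bar F(L)^{-1/2}\bigr]\le\int_0^1x^{-1/2}\,\mathrm dx=2,
\]
and $\kappa(F)\le4$.

(b) Gamma and phase-type laws have $\bar F(t)=e^{-\alpha t+o(t)}$ for some $\alpha>0$, so $M_F(2)<\infty$. For the Weibull tail $\bar F(t)=\exp(-t^\beta)$, we have $\bar F(t/2)=\bar F(t)^{2^{-\beta}}$, so $M_F(2)=1/(1-2^{-\beta})$. For a law with hazard rate $h$,
\[
M_F(2)=\int_0^\infty h(t)\,\frac{\bar F(t)}{\bar F(t/2)}\,\mathrm dt.
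\]
In the lognormal case, $h(t)=O(t^{-1}\log t)$ and $\bar F(t)/\bar F(t/2)=O(t^{-\gamma})$ for some $\gamma>0$ as $t\to\infty$. The integral therefore converges.

(c) Regular variation gives $\bar F(t/K)\le C_K\bar F(t)$ for all $t>0$, with a finite constant $C_K$. Hence $M_F(K)\ge\E[1/\bar F(L)]/C_K$. The support is unbounded, and for every $t$,
\[
\E\bigl[\one\{L\ge t\}/\bar F(L)\bigr]\ge1.
\]
By dominated convergence this rules out $\E[1/\bar F(L)]<\infty$. So $M_F(K)=\infty$ for all $K$.

\end{document}
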